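# Approximating the Hausdorff distance of curves and simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2003 Alt, Braß, Godau, Knauer and Wenk showed that the Hausdorff distance between two sets of $n$ simplices of dimension $k$ in $\mathbb R^d$ can be computed in roughly $n^{k+1}$ time. For polygonal curves this is quadratic. Faster algorithms are known for planar curves that do not cross themselves.

We show that the exponent $k+1$ is optimal for all $1\le k<d$ under the Strong Exponential Time Hypothesis, even if an approximation factor of $n^{o(1)}$ is allowed. The bound holds for planar curves and for simple curves in $\mathbb R^3$.

We also give two algorithms showing that every polynomial approximation factor allows a polynomial speed-up. For integer coordinates and up to logarithmic factors, the first computes an $\alpha$-approximation for curves in $n^2/\alpha+n^{4/3+\varepsilon}$ time. The second computes an $O(\alpha)$-approximation for $k\ge2$ and $\alpha\le n^{1/(d+k)}$ in $n^{k+1}/\alpha^{k-1}$ time.

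## 1 Introduction

The Hausdorff distance is the standard measure of how far a simplified curve or a remeshed surface deviates from the original. For finite point sets in fixed dimension it can be $(1+\varepsilon)$-approximated in linear expected time [18]. Alt, Behrends and Blömer [3] computed it in $O(n\log n)$ time for two planar curves without self-crossings. Their algorithm uses the Voronoi diagram of the edges, which can have quadratic size if the edges cross or lie in $\mathbb R^3$.

For general inputs the best bounds date from 2003. Alt et al. [4] gave an $O(n^{k+1+\varepsilon})$ expected time algorithm for two sets of $n$ simplices of dimension $k\ge2$. For segments, computing one lower envelope per segment takes near-quadratic time. Practical methods use branch and bound, see for example [23].

The Fréchet distance is much better understood. Bringmann [8] ruled out strongly subquadratic exact algorithms under the Strong Exponential Time Hypothesis (SETH). Cheng, Huang and Zhang [13] then found a strongly subquadratic constant-factor approximation, and Huang, Wang and Zhang [20] recently reduced the running time to $O(n^{1+\varepsilon})$. This leads to two questions about the Hausdorff distance.

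1. Can the exponent $k+1$ be improved? In particular, is there a strongly subquadratic algorithm for arbitrary polygonal curves?
2. If not, how large an approximation factor is needed to improve it?

The closest lower bounds concern covering problems. Gajentaan and Overmars [16] showed that it is 3SUM-hard to decide whether $n$ strips cover a box, or whether $n$ triangles cover a triangle. After the 3SUM hypothesis was refuted [2], Fischer [15] recovered these bounds from a hypothesis on detecting arithmetic progressions. They give a quadratic bound for the Hausdorff distance between sets of triangles. They concern objects with area, however, and do not go beyond $n^2$. Lower bounds are also known when the Hausdorff distance is minimised over translations [5, 6, 9]. For two arbitrary curves in fixed position we know of neither a conditional lower bound nor a strongly subquadratic approximation algorithm.

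Our first result answers the first question negatively, assuming SETH, even for $n^{o(1)}$-approximations. Together with [20], it shows that the Hausdorff distance between curves is harder to approximate than their Fréchet distance.

Our second result is an algorithm for curves in any fixed dimension that saves a factor of about $\alpha$ in exchange for an $\alpha$-approximation, until the running time reaches about $n^{4/3}$. That term is a natural barrier. Any approximation of the directed distance from $n$ points to $n$ segments decides whether every point lies on a segment. This is a variant of Hopcroft's problem, for which the best bound we know is $O(n^{4/3})$ [10].

Our third result is a polynomial saving for simplices of every dimension. The three results together answer the second question: a factor of $n^{\Omega(1)}$ is necessary and sufficient.

### 1.1 Preliminaries and our results

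The dimensions $k$ and $d$ are constants with $1\le k<d$. The input consists of two sets $P$ and $Q$, each of at most $n$ simplices of dimension at most $k$. We identify a set with the union of its simplices, and a curve with the set of its edges. Let
$$h(P,Q)=\max_{p\in P}\operatorname{dist}(p,Q),\qquad d_H(P,Q)=\max\{h(P,Q),h(Q,P)\}.$$
An *$\alpha$-approximation* is a number between $d_H$ and $\alpha\, d_H$. We measure distances in the $\ell_\infty$ norm. Other $\ell_p$ norms differ by a constant factor, which all our proofs absorb.

Coordinates are integers of absolute value at most $U\ge2$. Arithmetic on $O(\log(nU))$-bit numbers has unit cost, and $\tilde O$ hides factors polylogarithmic in $nU$.

SETH [21] states that for every $\varepsilon>0$ there is a $w$ such that satisfiability of $w$-CNF formulas with $N$ variables cannot be decided in $O(2^{(1-\varepsilon)N})$ time. We assume it for bounded-error randomised algorithms as well.

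**Theorem 1.** *Let $0\le\beta<k/(k+1)$ and $\eta>0$. Unless SETH fails, no algorithm computes an $n^\beta$-approximation of the Hausdorff distance in $O(n^{(k+1)(1-\beta)-\eta})$ time, even if $U=n^{O(1)}$. If $d\ge k+2$, this holds for pairwise disjoint simplices. If $k=1$, it holds for two polygonal curves in $\mathbb R^2$ and for two simple polygonal curves in $\mathbb R^3$.*

**Theorem 2.** *Fix $\varepsilon>0$. Given two sets of $n$ segments in $\mathbb R^d$ and $\alpha\ge1$, one can compute, with high probability, an $\alpha$-approximation of their Hausdorff distance in $\tilde O(n^2/\alpha+n^{4/3+\varepsilon})$ time.*

**Theorem 3.** *Let $k\ge2$ and $1\le\alpha\le n^{1/(d+k)}$. Given two sets of $n$ simplices of dimension at most $k$ in $\mathbb R^d$, one can deterministically compute an $O(\alpha)$-approximation of their Hausdorff distance in $\tilde O(n^{k+1}/\alpha^{k-1})$ time.*

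**Corollary 4.** *Assume SETH, let $U=n^{O(1)}$ and fix $\beta\ge0$. An $n^\beta$-approximation can be computed in $n^{k+1-\Omega(1)}$ time if and only if $\beta>0$.*

We prove Theorems 1, 2 and 3 in Sections 2, 3 and 4, respectively.

Both algorithms solve a decision problem. A *$\rho$-decider* accepts if $h(P,Q)\le1$ and rejects if $h(P,Q)>\rho$. We apply deciders to scaled copies of the input. Their coordinates are bounded by some $\Phi=(nU)^{O(1)}$ with $\Phi\ge nU$, and we write $L=\lceil\log_2\Phi\rceil$.

**Lemma 5.** *If $\rho=(nU)^{O(1)}$, then $O(L)$ calls to a $\rho$-decider give a $2\rho$-approximation.*

*Proof.* We first show that $h=h(P,Q)$ is either $0$ or at least $U^{-O(1)}$. Describe each simplex by $O(1)$ linear inequalities with $O(\log U)$-bit coefficients. If $h>0$, some relatively open face of the resulting arrangement lies in $P\setminus Q$. The average of a maximal affinely independent set of its vertices lies in this face and has $O(\log U)$ bits. The distance from this point to a simplex of $Q$ is the positive optimum of a constant-size linear program, so it is at least $U^{-O(1)}$.

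Now run the decider with unit length $2^i$, for all powers of two from below $U^{-O(1)}/\rho$ to above $2U$. If the smallest scale is accepted, then $h=0$. Otherwise the smallest accepted scale satisfies $2^{i-1}<h\le\rho2^i$. Repeat with $P$ and $Q$ exchanged. ∎

## 2 A conditional lower bound

Let $D=k+1$. We first encode a formula by slabs in $\mathbb R^D$, and then replace every slab by closely spaced hyperplanes. Covering by strips has been a source of hardness since [16], and Chinese remainder encodings are familiar in fine-grained complexity, see for example [12]. We need a covering instance in which an uncovered point has large clearance.

### 2.1 Covering a cube with slabs

Let $\varphi$ be a $w$-CNF formula with $N$ variables and $M=N^{O(1)}$ clauses. Fix an integer constant $b$, to be chosen later, and put $\mu=w/b$. After adding dummy variables, split the variables into $Db$ blocks of equal size, indexed by pairs $(i,j)\in[D]\times[b]$. Each block has $q=2^{N/(Db)}$ assignments.

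By Bertrand's postulate there are distinct primes $p_{ij}$ strictly between $q$ and $Cq$, where $C=2^{Db}$. Define
$$G=(Cq)^b,\qquad H=(Cq)^w=G^\mu,\qquad \gamma=\frac1{2DH},\qquad B=[0,G]^D .$$
Note that $G^D=\Theta(2^N)$. A *slab* is a set $\{x: c\le a\cdot x\le c'\}$, where $a$ is a nonzero integer vector and $c'-c\le1$.

**Lemma 6.** *In $HG\cdot N^{O(1)}$ time one can construct $O(MHG)$ slabs with the following properties. If $\varphi$ is unsatisfiable, the slabs cover $B$. If $\varphi$ is satisfiable, some point of $\{1,\dots,G-1\}^D$ has distance at least $\gamma$ from every slab.*

*Proof.* An integer point $z\in B$ encodes the assignment that gives block $(i,j)$ the value $(z_i\bmod p_{ij})\bmod q$. Since $\prod_jp_{ij}<G$, the Chinese remainder theorem shows that every assignment is encoded by a point of $\{1,\dots,G-1\}^D$.

Consider a clause, and let $S$ be the set of at most $w$ blocks that contain its variables. Define $a\in\mathbb Z^D$ by
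$$a_i=\prod_{(i',j)\in S,\ i'\ne i}p_{i'j},$$
so that $1\le a_i\le H$. For $(i,j)\in S$, the prime $p_{ij}$ divides every entry of $a$ except $a_i$, and it does not divide $a_i$. Hence
$$z_i\equiv a_i^{-1}(a\cdot z)\pmod{p_{ij}}.$$
The integer $a\cdot z\in[0,DHG]$ therefore determines whether $z$ falsifies the clause. For every integer $v$ in this range whose decoded values falsify the clause, create the *clause slab* $|a\cdot x-v|\le1/2$.

In addition, create the *rounding slabs* $u+\gamma\le x_i\le u+1-\gamma$ for all $i\in[D]$ and $u\in\{0,\dots,G-1\}$.

Suppose $\varphi$ is unsatisfiable and $x\in B$ lies in no rounding slab. Then $x$ is within $\gamma$ of an integer point $z\in B$, and $z$ falsifies some clause. For the vector $a$ of this clause, $|a\cdot x-a\cdot z|\le DH\gamma=1/2$. So $x$ lies in a clause slab.

Suppose instead that $z$ encodes a satisfying assignment. Its distance from every rounding slab is at least $\gamma$. For every clause slab we have $|a\cdot z-v|\ge1$, so its distance from that slab is at least $1/(2\|a\|_1)\ge\gamma$. ∎

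### 2.2 From slabs to curves and simplices

Let $T$ be a positive integer and $\delta=1/T$. Replace each slab by $T+1$ equally spaced parallel hyperplanes, including its two bounding hyperplanes. Let $Q$ consist of the boundary $\partial B$ and the parts of these hyperplanes inside $B$. Let
$$P=Q\cup\{x\in B: x_1\in\mathbb Z\}.$$

**Lemma 7.** *If $\varphi$ is unsatisfiable, then $d_H(P,Q)\le\delta$. If $\varphi$ is satisfiable, then $d_H(P,Q)\ge\gamma$.*

*Proof.* Since $Q\subseteq P$, we have $d_H(P,Q)=h(P,Q)$. In the first case every $x\in B$ lies in a slab. Moving $x$ by at most $\delta$ along an axis with $a_i\neq0$ reaches one of the hyperplanes of that slab. If the move leaves $B$, it meets $\partial B$ on the way. In either event $\operatorname{dist}(x,Q)\le\delta$.

In the second case the point given by Lemma 6 belongs to $P$. Its distance is at least $\gamma$ from the hyperplanes and at least $1$ from $\partial B$. ∎

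Both sets are unions of $O(MHGT)$ polytopes of constant complexity and dimension at most $k$. We triangulate them and pad by repetition, so that each set has $n=\Theta(MHGT)$ simplices.

For $D=2$, each set consists of $\partial B$ and chords of the square $B$. It is the image of a curve with $O(n)$ vertices that first goes around $\partial B$ and then traverses the chords one by one, moving along $\partial B$ between them.

Round all vertices to the grid $\delta\mathbb Z^D$. If one more dimension is available, also give each simplex its own height in $[0,\delta]$, a multiple of $\delta/O(n)$. This makes the simplices pairwise disjoint. For curves, instead give the vertices strictly increasing heights, which makes each curve simple.

No point moves by more than $\delta$, so the two cases of Lemma 7 become $d_H\le3\delta$ and $d_H\ge\gamma-2\delta$. After scaling, all coordinates are integers bounded by $n^{O(1)}$.

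It remains to choose the parameters. Suppose there is an $n^\beta$-approximation algorithm with running time $O(n^\kappa)$, where $\kappa=D(1-\beta)-\eta$. By decreasing $\eta$ we may assume $\kappa\ge1$. Choose $b$ so that $\mu\le\eta/(12D)$, and set
$$\theta=\frac{\beta+4\mu}{1-\beta},\qquad T=\lceil G^\theta\rceil .$$
For large $N$ we have $n\le G^{1+\theta+2\mu}$. Since $\theta=\beta(1+\theta)+4\mu$, this gives $n^\beta\le G^{\theta-2\mu}$. Therefore
$$\frac\gamma\delta\ge\frac{G^{\theta-\mu}}{2D}\ge\frac{G^\mu}{2D}\,n^\beta ,$$
and the approximation distinguishes the two cases.

Moreover, $(1-\beta)(1+\theta+2\mu)\le1+6\mu$ and $\kappa/(1-\beta)\le D-\eta$. Hence
$$n^\kappa\le G^{(1+6\mu)(D-\eta)}\le G^{D-\eta/2}=O\big(2^{(1-\eta/(2D))N}\big).$$
The construction takes $n\cdot N^{O(1)}$ time. The saving $\eta/(2D)$ does not depend on $w$, so SETH fails. This proves Theorem 1.

## 3 A fast $\alpha$-approximation algorithm for curves

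We construct an $O(mL)$-decider for an integer parameter $1\le m\le n$. It repeatedly halves the segments of $P$, and it relies on two observations. First, a random sample of $Q$ limits the number of pieces that are close to more than $m$ segments. Second, if $h(P,Q)\le1$, every other piece runs along the supporting line of one segment of $Q$. Such a piece is either settled by that segment or is close to one of a linear number of canonical pieces.

The sampling is the usual $\varepsilon$-net argument [19]. Halving segments and merging near-duplicates is the idea behind the approximate Radon transform of Götz and Druckmüller [17] and Brady [7].

### 3.1 Pieces and keys

Write points as $(x,y)$ with $x\in\mathbb R$ and $y\in\mathbb R^{d-1}$. A segment $s$ whose projection $X_s$ to the $x$-axis has positive length is the graph over $X_s$ of an affine function $f_s$. We extend $f_s$ to all of $\mathbb R$ and call $\|f_s'\|$ the *slope* of $s$.

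Split $P$ into $d$ groups according to the coordinate in which a segment is longest, and treat the groups separately. We may then assume that every non-degenerate segment of $P$ has slope at most $1$. A segment of $Q$ is *flat* if its slope is at most $2$.

Let $A=6m$. The intervals of *level* $j$, for $0\le j\le L$, are $[i2^jA,(i+1)2^jA]$ with $i\in\mathbb Z$. A *piece* $(s,I)$ is the part of a segment $s\in P$ above such an interval $I\subseteq X_s$. It is a *root* if $I$ is maximal among these intervals. Each segment has at most two roots per level. Every point of $s$ lies in a root or within distance $A$ of an endpoint of $s$.

For $I=[u,v]$ and a segment $s$ of slope at most $2$, define
$$\operatorname{key}(s,I)=\big(I,\lfloor f_s(u)/A\rfloor,\lfloor f_s(v)/A\rfloor\big),$$
where the floors are taken coordinatewise. Two keys are *neighbours* if they have the same interval and corresponding integer entries differ by at most $1$. A key has $\nu=9^{d-1}$ neighbours, including itself. We use three immediate facts:

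- If $\|f_s-f_t\|\le A$ on $I$, then the two keys are neighbours.
- If the two keys are neighbours, then $\|f_s-f_t\|\le2A$ on $I$.
- If the two keys are equal, then $\|f_s-f_t\|\le A$ on $I$.

A key is *exceptional* if it is a neighbour of $\operatorname{key}(t,I)$ for some flat $t\in Q$ such that $I$ contains an endpoint of $X_t$. Each level has at most $K=4\nu n$ exceptional keys.

A segment $t\in Q$ *touches* a piece if some point of the piece is within distance $1$ of $t$. It *covers* the piece if every point of the piece is within distance $7A$ of $t$. A piece of level $0$ has diameter $A$, so every segment that touches it also covers it.

**Lemma 8.** *Suppose that $h(P,Q)\le1$ and that at most $m$ segments touch the piece $(s,I)$. Then the key of $(s,I)$ is exceptional, or there is a flat $t\in Q$ with $I\subseteq X_t$ and $\|f_s-f_t\|\le A$ on $I$.*

*Proof.* For each $t\in Q$, the values $x\in I$ with $\operatorname{dist}((x,f_s(x)),t)\le1$ form an interval, by convexity. At most $m$ of these intervals are non-empty, and their union is $I$. So one of them, $I'$, has length $|I'|\ge|I|/m\ge6$. Let $t$ be its segment.

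Take points of $t$ within distance $1$ of the two points of $s$ above the ends of $I'$. They differ by at least $|I'|-2$ in $x$ and by at most $|I'|+2$ in $y$. Hence $t$ is flat, and $X_t$ contains the midpoint of $I'$.

Flatness gives $\|f_s-f_t\|\le1+2=3$ on $I'$. Each coordinate of $f_s-f_t$ thus has derivative at most $6/|I'|$ in absolute value. On $I$ we obtain
$$\|f_s-f_t\|\le3+\frac{6(|I|-|I'|)}{|I'|}\le6m=A .$$
If $I\not\subseteq X_t$, then $I$ contains an endpoint of $X_t$, and the key of $(s,I)$ is exceptional. ∎

Form a sample $R$ by choosing each segment of $Q$ independently with probability $\min\{1,cL/m\}$, where $c$ is a large constant. There are $O(n\Phi)$ pieces. By a union bound and a Chernoff bound, with high probability $|R|=O(nL/m)$ and every piece touched by more than $m$ segments is touched by a segment of $R$. We call such a sample *good*.

A piece is *light* if no segment of $R$ touches it. It is *heavy* if some segment of $R$ touches it but no segment of $R$ covers it.

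**Lemma 9.** *Each level has at most $4n|R|$ heavy pieces, and level $0$ has none.*

*Proof.* Let $r\in R$ touch the heavy piece $(s,I)$. The interval of all $x\in X_s$ with $\operatorname{dist}((x,f_s(x)),r)\le1$ meets $I$ but does not contain it. So $I$ contains one of its two endpoints. For each pair $(s,r)$ this leaves at most four intervals $I$ per level. At level $0$, touching implies covering. ∎

### 3.2 Two data structures

The first structure handles a linear number of arbitrary queries. We use the following standard consequence of multi-level range searching [1, 22]. Suppose we are given $O(n)$ tuples of points in the plane and $O(n)$ tuples of closed halfplanes, all of the same constant length. In $O(n^{4/3+\varepsilon})$ time one can decide, for every point tuple, whether there is a halfplane tuple whose $i$-th halfplane contains the $i$-th point for all $i$.

**Lemma 10.** *Given $O(n)$ query segments and a radius $\lambda$, one can decide in $O(n^{4/3+\varepsilon})$ total time which query segments lie entirely within distance $\lambda$ of a single segment of $Q$.*

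*Proof.* By convexity it suffices that both endpoints of the query are within distance $\lambda$ of the same $t\in Q$. Parametrise $t$ linearly by $\xi\in[0,1]$. For a point $p$, each of the $d$ conditions $|p_i-t_i(\xi)|\le\lambda$ defines a subinterval of $[0,1]$. These intervals have a common point if and only if every two of them do.

The condition for a pair $i,i'$ says that $(p_i,p_{i'})$ lies in the Minkowski sum of $[-\lambda,\lambda]^2$ and the projection of $t$ to these two coordinates. This sum is an intersection of six halfplanes. The whole test is therefore a conjunction of $O(d^2)$ planar halfplane conditions, and the cited result applies. ∎

The halves of heavy pieces are too numerous for Lemma 10. For them we build a dictionary $\mathcal D$ of keys. For every flat $t\in Q$ and every $r\in R$, let
$$Y(t,r)=\{x\in\mathbb R:\operatorname{dist}((x,f_t(x)),r)\le3A+1\}.$$
This is a compact interval or empty. Consider every interval $I$ of level at least $1$ that contains an endpoint of $Y(t,r)$. For each half $J$ of $I$ with $J\subseteq X_t$, insert $\operatorname{key}(t,J)$ into $\mathcal D$. The dictionary has $O(n|R|L)$ entries and is stored as a sorted list.

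**Lemma 11.**

1. *If the key of a piece has a neighbour in $\mathcal D$, then some segment of $Q$ covers the piece.*
2. *Let $(s,J)$ be a half of a heavy piece, and let $t\in Q$ be flat with $J\subseteq X_t$ and $\|f_s-f_t\|\le A$ on $J$. Then $\operatorname{key}(s,J)$ has a neighbour in $\mathcal D$.*

*Proof.* For (1), the neighbour is $\operatorname{key}(t,J)$ for some $t$ with $J\subseteq X_t$. So every point of the piece is within $2A$ of $t$.

For (2), let $(s,I)$ be the heavy piece and let $r\in R$ touch it. Extrapolating from $J$ gives $\|f_s-f_t\|\le3A$ on $I$, so $Y(t,r)$ meets $I$. If $Y(t,r)$ contained $I$, every point of $(s,I)$ would be within $6A+1\le7A$ of $r$. This is impossible for a heavy piece. Hence $I$ contains an endpoint of $Y(t,r)$, and $\operatorname{key}(t,J)$ was inserted. ∎

### 3.3 Putting it together

The decider first uses Lemma 10 to test the endpoints of the segments of $P$. It rejects if one of them is farther than $1$ from $Q$.

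It then processes the levels $j=L,\dots,0$. The *active* pieces of level $j$ are the roots of that level and the halves of the pieces that survived level $j+1$. Each level has three steps.

1. Discard every active piece that is covered by a segment of $R$ or whose key has a neighbour in $\mathcal D$. Each remaining piece is heavy or light.
2. Among light pieces with the same key, keep only one. Reject if more than $4K$ light pieces remain.
3. Using Lemma 10, discard every light piece that is covered by a segment of $Q$.

The pieces that remain survive level $j$. The decider accepts if and only if no piece survives level $0$.

**Lemma 12.** *If the decider accepts, then $h(P,Q)\le(L+8)A$. If $h(P,Q)\le1$ and the sample is good, then the decider accepts.*

*Proof.* Suppose the decider accepts. We show by induction on $j$ that all points of all active pieces of level $j$ are within $(j+8)A$ of $Q$. A piece discarded in Step 1 or Step 3 is covered, so its points are within $7A$ of $Q$. If a piece survives, then $j\ge1$ and both its halves are active, so its points are within $(j+7)A$. A piece removed in Step 2 is within $A$ of a piece of one of these two kinds. This completes the induction. The points of $P$ outside the roots are within $A+1$ of $Q$, by the test on the endpoints.

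Now suppose that $h(P,Q)\le1$ and the sample is good. Then Lemma 8 applies to every light piece. A light piece whose key is not exceptional is covered, so it does not survive Step 3. The surviving light pieces have distinct keys, and hence at most $K$ of them survive each level.

The light pieces that remain after Step 2 are of three kinds.

- There are at most $2n$ roots.
- There are at most $2K$ halves of light survivors.
- The others are halves of heavy pieces. They were not discarded in Step 1, so their keys are exceptional by Lemmas 8 and 11(2). There are at most $K$ of them.

The total is at most $4K$, so Step 2 never rejects. Finally, every piece of level $0$ is touched, and thus covered, by a segment of $Q$. None of them is heavy, so none survives. ∎

By Lemma 9 and Step 2, each level has $O(n|R|+n)$ active pieces. For each $s\in P$ and $r\in R$, compute the intervals of $s$ that lie within distance $1$ and within distance $7A$ of $r$. After sorting these intervals and computing prefix maxima of their right ends, a binary search decides whether $R$ touches or covers a given piece.

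Steps 1 and 2 therefore take $\tilde O(n|R|+n)$ time, and Step 3 takes $O(n^{4/3+\varepsilon})$ time. We abort if $R$ is too large. The total time is $\tilde O(n^2/m+n^{4/3+\varepsilon})$.

Now apply Lemma 5 with $m=\min\{n,\lfloor\alpha/(c'L)\rfloor\}$, for a suitable constant $c'$. If $\alpha<c'L$, compute the distance exactly instead. Along one segment, the squared Euclidean distances (or the $\ell_\infty$ distances) to the $n$ segments of the other set are piecewise of degree at most two. Their lower envelope can be computed in $\tilde O(n)$ time [24], which gives $\tilde O(n^2)=\tilde O(n^2/\alpha)$ time in total. This proves Theorem 2.

### 3.4 Additive error

In the plane, merging alone gives an optimal bound in terms of the precision.

**Proposition 13.** *For two curves with $n$ vertices in the unit square, the Hausdorff distance can be computed with additive error $\zeta\le1/2$ in $(n+\zeta^{-2})\log^{O(1)}(n/\zeta)$ time. Unless SETH fails, it cannot be computed in $O((n+1/\zeta)^{2-\eta})$ time for any $\eta>0$.*

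*Proof.* Define pieces and keys with $A=\zeta/(c\log(1/\zeta))$, for a large constant $c$. For each curve and each of its two slope groups, process the levels from the top. Keep one active piece per key and halve it.

At level $j$ there are $O(1/(2^jA))$ intervals. The first integer entry of a key has $O(1/A)$ possible values, and given this entry, the second has $O(2^j)$. So each level has $O(1/A^2)$ keys.

The vertices of the curve and the endpoints of the pieces kept at level $0$ form a subset of the curve. As in Lemma 12, every point of the curve is within $O(A\log(1/A))$ of this subset. Compute the Hausdorff distance between the two finite subsets using Voronoi diagrams [3].

For the lower bound, take the construction of Section 2 with $D=2$ and $\beta=0$, and scale $B$ to the unit square. An error of $\zeta=\gamma/(4G)$ distinguishes the two cases. Both $n$ and $1/\zeta$ are $O(G^{1+6\mu})$, so the same calculation contradicts SETH. ∎

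## 4 An $O(\alpha)$-approximation algorithm for simplices

Let $k\ge2$, let $m=\lfloor\alpha\rfloor$, and from now on let $A=30km$. We construct an $(A+1)$-decider with two tests. The first cuts the simplices of $P$ into cells and compares volumes. If a point far from $Q$ escapes this test, we show that some point at distance more than $1$ is exposed by one of a near-linear number of lower-dimensional flats. The second test searches those flats.

For every simplex $\tau$ there is a set $\Gamma_\tau$ of $O(1)$ affine $1$-Lipschitz functions such that
$$\operatorname{dist}(x,\tau)=\max_{g\in\Gamma_\tau}g(x).$$
Indeed, by duality the distance is the maximum of $a\cdot(x-v)$, where $\|a\|_1\le1$ and $v$ is a vertex of $\tau$ that maximises $a\cdot v$. For a fixed $v$ the admissible vectors $a$ form a polytope, and it suffices to take its vertices. We write $N(\tau)$ for the polytope $\{x:\operatorname{dist}(x,\tau)\le3\}$.

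### 4.1 Two tests

**The volume test.** We use Chazelle's hierarchical cuttings [11]. Given $n'$ hyperplanes in $\mathbb R^k$ and $1\le r\le n'$, his algorithm builds a hierarchy of subdivisions into simplices in $O(n'r^{k-1})$ time. Every cell has $O(1)$ children, and the interior of every final cell is crossed by at most $n'/r$ hyperplanes. The list of crossing hyperplanes is computed for every cell of the hierarchy within the same time.

For each $k$-dimensional $\sigma\in P$, apply this in $\operatorname{aff}\sigma$ to the $O(n)$ hyperplanes $g=3$, where $g\in\Gamma_\tau$ and $\tau\in Q$. Choose $r$ so that each final cell is crossed by at most $m$ hyperplanes. Clip the final cells to $\sigma$ and triangulate them.

If no hyperplane of $N(\tau)$ crosses a cell, then $N(\tau)$ contains the cell or misses its interior. We walk down the hierarchy and compare each cell with the list of its parent, or with all of $Q$ at the top. For each final cell $\Delta$, this either finds an $N(\tau)$ containing $\Delta$, or lists the at most $m$ polytopes $N(\tau)$ that meet the interior of $\Delta$.

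In the latter case, reject if none of the listed polytopes contains at least a $1/m$ fraction of the volume of $\Delta$. A rejection implies $h(P,Q)>3$. The test takes $O(n^{k+1}/m^{k-1})$ time in total.

**The probe test.** The *probes* are the affine hulls of the simplices of $P$ of dimension less than $k$, together with the flats
$$z+\{x\in\operatorname{aff}\tau: g(x)=i2^j\}.$$
Here $\tau\in Q$, and $g\in\Gamma_\tau$ is not constant on $\operatorname{aff}\tau$. The vector $z\in\mathbb Z^d$ satisfies $\|z\|\le A$, and the integers $i,j$ satisfy $|i|\le16m$ and $1/(16m)\le2^j\le\Phi+A$. There are $\tilde O(nm^{d+1})$ probes, each of dimension at most $k-1$.

Reject if some probe contains a point $y$ with
$$\operatorname{dist}(y,P)<1\quad\text{and}\quad\operatorname{dist}(y,Q)>2 .$$
A rejection implies $h(P,Q)>1$.

On one probe, the set of such points is open. It is a union of faces of the arrangement of the $O(n)$ hyperplanes $g=1$ for the simplices of $P$ and $g=2$ for those of $Q$. Construct this arrangement [14] and traverse its full-dimensional cells, maintaining the numbers of simplices of $P$ within distance $1$ and of $Q$ within distance $2$. Each hyperplane contains $O(n^{k-2})$ facets, so this takes $\tilde O(n^{k-1})$ time. The whole test takes $\tilde O(n^km^{d+1})$ time.

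The decider accepts if neither test rejects.

### 4.2 Correctness

**Lemma 14.** *If $h(P,Q)>A+1$, then one of the two tests rejects.*

*Proof.* Let $p\in\sigma\in P$ satisfy $\operatorname{dist}(p,Q)>A+1$. If $\sigma$ has dimension less than $k$, then the probe $\operatorname{aff}\sigma$ contains $p$ and the probe test rejects. Otherwise, by continuity, we may assume that $p$ lies in the interior of a final cell $\Delta$.

No $N(\tau)$ contains $\Delta$. Let $\mathcal T$ be the set of at most $m$ simplices $\tau$ for which $N(\tau)$ meets the interior of $\Delta$. Assume that the volume test does not reject. Then for some $\tau_0\in\mathcal T$, the polytope $N(\tau_0)$ contains at least a $1/m$ fraction of $\Delta$.

Call $\tau\in\mathcal T$ *aligned* if $\operatorname{dist}(p,\operatorname{aff}\tau)\le A$. For each $\tau\in\mathcal T$, choose an affine $1$-Lipschitz function $\ell_\tau$ that vanishes on $\operatorname{aff}\tau$ and satisfies $\ell_\tau(p)=\operatorname{dist}(p,\operatorname{aff}\tau)$. Then $|\ell_\tau|\le3$ on $N(\tau)$.

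*Step 1: $\tau_0$ is aligned.* Let $V$ be the difference between the maximum and the minimum of $\ell_{\tau_0}$ on $\Delta$. If $V>0$, then $\Delta$ contains the two pyramids whose base is a given level section and whose apexes attain these two extremes. Comparing volumes shows that the set $|\ell_{\tau_0}|\le3$ contains at most a $6k/V$ fraction of $\Delta$. Hence $V\le6km$, and $\ell_{\tau_0}(p)\le3+6km\le A$.

*Step 2: a segment with a long uncovered part.* Among the points of $\Delta$ that lie in $N(\tau)$ for some aligned $\tau$, let $q$ be one nearest to $p$. Fix an aligned $\tau$ with $q\in N(\tau)$, and write $x(\lambda)=(1-\lambda)p+\lambda q$. For $0\le\lambda<1$, the point $x(\lambda)$ is interior to $\Delta$ and avoids the polytopes of all aligned simplices.

Let $\tau'\in\mathcal T$ be non-aligned. If $N(\tau')$ meets the segment $pq$, then $\ell_{\tau'}$ varies by more than $A-3$ along this segment. So $N(\tau')$ accounts for an interval of values $\lambda$ of length at most $6/(A-3)\le1/(4m)$.

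Removing at most $m$ such intervals from $[0,1)$ leaves total length at least $3/4$, in at most $m+1$ parts. Hence there is an open interval $\Lambda$ of length at least $1/(4m)$ on which $\operatorname{dist}(x(\lambda),Q)>3$.

*Step 3: a probe passes near this part.* Choose $p'\in\operatorname{aff}\tau$ within distance $A$ of $p$, and $q'\in\tau$ within distance $3$ of $q$. Since $\operatorname{dist}(p',\tau)>1$, some $g\in\Gamma_\tau$ satisfies $g(p')>1$. Also $g(q')\le0$, so $g$ is not constant on $\operatorname{aff}\tau$. Put $W=g(p')-g(q')$. Then $1<W\le2\Phi+2A$.

Let $x'(\lambda)=(1-\lambda)p'+\lambda q'$. As $\lambda$ ranges over $\Lambda$, the value $g(x'(\lambda))$ ranges over an open subinterval of $[-W,W]$ of length at least $W/(4m)$. Choose $j$ with
$$\frac W{16m}<2^j\le\frac W{8m}.$$
Then $g(x'(\lambda))=i2^j$ for some $\lambda\in\Lambda$ and some integer $i$ with $|i|\le16m$.

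Round $x(\lambda)-x'(\lambda)$ to the nearest integer vector $z$. We have $\|z\|\le A$, so the point $y=x'(\lambda)+z$ lies on a probe. It is within distance $1/2$ of $x(\lambda)\in P$. Thus $\operatorname{dist}(y,P)\le1/2$ and $\operatorname{dist}(y,Q)>5/2$, and the probe test rejects. ∎

Neither test rejects when $h(P,Q)\le1$, so we have an $O(m)$-decider. Its running time is $\tilde O(n^{k+1}/m^{k-1}+n^km^{d+1})$, and the first term dominates because $m^{d+k}\le n$. Lemma 5 now gives Theorem 3. Corollary 4 follows from Theorems 1–3.

## 5 Concluding remarks

Assuming SETH, we determined the exponent of the Hausdorff distance for all $1\le k<d$, and showed that it drops exactly when the approximation factor is polynomial.

We did not determine the rate at which it drops. For curves and a factor $n^\beta$ with $0<\beta<1/2$, the optimal exponent lies between $2-2\beta$ and $2-\beta$. For $k\ge2$ and small $\beta$, it lies between $k+1-(k+1)\beta$ and $k+1-(k-1)\beta$. Closing these gaps remains open, as does removing the polylogarithmic dependence on $U$.
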